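\documentclass[12pt]{article}
\usepackage[leqno]{amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\RR}{\mathbf R}
\newcommand{\Kn}{\mathcal K^n}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\tp}{\operatorname{tp}}
\newcommand{\st}{\operatorname{st}}
\newcommand{\eps}{\varepsilon}

\title{Duality through an equation: when Milman's question has a positive answer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
V.~Milman asked whether convex bodies satisfying $K+T=K^\circ+T^\circ$ must be polar to each other. Segal proved this for polytopes and disproved it in general. We prove it in every dimension for semialgebraic bodies, and more generally for bodies definable in an o-minimal structure. We also determine exactly which smooth, positively curved planar bodies $K$ admit no solution $T$ other than $K^\circ$. The answer is read from the curvature of $\partial K$ at the critical points of the distance to the origin.
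\end{abstract}

\section{Introduction}

For $n\ge2$, write $\Kn$ for the class of convex bodies in $\R^n$ having the origin as an interior point. The support and radial functions of $K\in\Kn$ are $h_K$ and $\rho_K$. The polar body is $K^\circ=\{x:h_K(x)\le1\}$, so that $h_{K^\circ}=1/\rho_K$ on the unit sphere. Our general reference is \cite{Sch}.

Very little is needed to single out polarity. Up to a linear map, it is characterized as an order-reversing involution \cite{AM1}, or by exchanging intersections with convex hulls \cite{BS}. The Legendre transform has a similar description \cite{AM2}. Polarity also resembles the inversion $x\mapsto1/x$, an analogy that has led to continued fractions \cite{Mol,MoRe} and geometric means \cite{MR} of convex bodies.

For positive numbers, $x+y=1/x+1/y$ holds only when $xy=1$. V.~Milman asked whether, likewise,
\begin{equation}\label{main}
K+T=K^\circ+T^\circ
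\end{equation}
holds only when $K=T^\circ$. This would characterize duality by one equation. Segal \cite{Seg} proved it when $K$ and $T$ are polytopes. For each $s\ne0$ he also built, from polygons with infinitely many vertices, distinct bodies $K_1,K_2$ with $K_i^\circ=K_i-s$. The pair $(K_1,K_2^\circ)$ is then a counterexample. On the positive side, Molchanov and Reitzner \cite{MoRe} showed that $Z^\circ=Z+A$ has exactly one solution $Z$ when $A\in\Kn$.

Two problems remain. Can a counterexample be described by finitely many formulas? And for which bodies $K$ is the answer positive? We solve the first in all dimensions, and the second for smooth planar bodies.

An \emph{o-minimal structure} is a family of subsets of the spaces $\R^d$, called \emph{definable}. It contains the semialgebraic sets and is closed under Boolean operations, products and projections, and its subsets of $\R$ are finite unions of points and intervals \cite{vdD}. The single structure $\R_{\rm an,exp}$ of \cite{DM} contains polytopes, spectrahedra, bodies with real-analytic boundary, and all $\ell_p$ and Schatten balls. It also contains whatever is obtained from them by finitely many sums, intersections, convex hulls, linear maps and polars.

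\begin{theorem}\label{tame}
Let $K,T\in\Kn$ be definable in the same o-minimal structure. If $K+T=K^\circ+T^\circ$, then $K=T^\circ$.
\end{theorem}

No smoothness or symmetry is assumed. The proof also covers $L_p$-addition for $1\le p<\infty$. It shows as well that finite definable convex functions with $\varphi+\psi=\varphi^*+\psi^*$ satisfy $\varphi=\psi^*$, where $*$ is the Legendre transform.

\begin{corollary}\label{quad}
For every compact convex set $A$, the equation $Z^\circ=Z+A$ has at most one solution $Z\in\Kn$ in a given o-minimal structure. The only definable body with $K^\circ=K-s$ is the ellipsoid $E_s$ centered at $s/2$, with semiaxis $\ell=\sqrt{1+|s|^2/4}$ along $s$ and all other semiaxes $\sqrt\ell$.
\end{corollary}

The pair $(E_s,K_1^\circ)$ solves \eqref{main}, so both bodies must be definable in Theorem~\ref{tame}. This brings us to the second problem. Call $K$ \emph{rigid} if $T=K^\circ$ is the only solution of \eqref{main} in all of $\Kn$. A body is of class $C^k_+$ if its support function is $C^k$ on the sphere and its principal radii of curvature are positive. A point of $\partial K$ is \emph{critical} if it is a critical point of $|x|$ on $\partial K$.

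\begin{theorem}\label{plane}
Let $K\in\mathcal K^2$ be of class $C^3_+$, with curvature $\kappa$. Then $K$ fails to be rigid if and only if there are critical points $a,b$, joined by an arc of $\partial K$ containing no other critical point, such that
\[
|a|<1<|b|\qquad\text{and}\qquad \kappa(a)\ge1\ge\kappa(b).
\]
\end{theorem}

For example, all ellipses centered at the origin are rigid. The ellipse $E_s$ is a borderline case, with $\kappa(a)=\kappa(b)=1$.

In higher dimensions, arcs are replaced by orbits of the map $G_K=\nabla h_K/|\nabla h_K|$ on the sphere. Say that a local minimum $a$ of $|x|$ on $\partial K$ is \emph{joined} to a local maximum $b$ if some orbit of $G_K$ runs from $a/|a|$ to $b/|b|$.

\begin{theorem}\label{high}
Let $K\in\Kn$ be of class $C^3_+$, and suppose that $|x|$ is a Morse function on $\partial K$. Consider the joined pairs $a,b$ with $|a|<1<|b|$.
\begin{enumerate}
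\item[(i)] If for some such pair all principal curvatures are at least $1$ at $a$ and at most $1$ at $b$, then $K$ is not rigid.
\item[(ii)] If $K$ is not rigid, then for some such pair one principal curvature at $a$ is at least $1$, and one at $b$ is at most $1$.
\end{enumerate}
\end{theorem}

For instance, among balls not centered at the origin, exactly those of radius $1$ fail to be rigid. Theorem~\ref{high} falls short of a full characterization: it can leave $K$ undecided when the curvatures at an extremal point lie on both sides of $1$.

Both parts of the paper start from Segal's observation that $h_K-h_{T^\circ}$ changes sign when one passes from a normal to its support point \cite[Lemma~7]{Seg}. For polytopes, this process runs out of vertices. For definable bodies we exclude it by a fixed point theorem on the space of types. For smooth bodies we compare the decay of $h_K-h_{T^\circ}$ along the process with what convexity allows.

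\section{Definable bodies}

Fix an o-minimal structure. A map $G:X\to\R^n$ is \emph{cyclically monotone} if
\[
\sum_{i=1}^m\ip{Ga_i}{a_{i+1}-a_i}\le0
\qquad\text{for all }a_1,\dots,a_m\in X,\ a_{m+1}=a_1.
\]
Every selection of the subdifferential of a convex function has this property.

\begin{proposition}\label{fixed}
Let $X\subset\R^n$ be nonempty and definable, and let $G:X\to X$ be definable and cyclically monotone. For every definable $U$ there is $x\in X$ such that $x$ and $Gx$ are both in $U$ or both outside $U$.
\end{proposition}

This is related to the oscillation questions around Thom's gradient conjecture \cite{KMP,KP}. Our proof successively enlarges a space of directions in which an orbit looks translation invariant, an idea suggested by Halupczok's t-stratifications \cite{Hal}.

\subsection{Types and scales}

Let $\RR$ be an elementary extension of the structure, saturated in a cardinal larger than the number of definable sets (see \cite{Mar}). ``Definable'' always means definable with real parameters. Definable sets and maps extend to $\RR$, under the same names, and first-order statements transfer. The symbols $O$, $o$ and $\asymp$ refer to real constants. Thus $z=o(t)$ means $|z|\le\eps|t|$ for every real $\eps>0$. The real vector infinitely close to $z=O(1)$ is $\st z$.

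The \emph{type} $\tp(x)$ of a tuple is the family of definable sets containing it. We write $x\equiv x'$ for equality of types. Types form a compact Hausdorff space on which definable maps act continuously. If $x\equiv x'$, then for every $y$ there is $y'$ with $(x,y)\equiv(x',y')$.

We use cell decomposition, dimension and definable choice \cite{vdD}. In particular:
\begin{itemize}
\item If $x\equiv x'$, then $(x,t)\equiv(x',t')$ exactly when $t-r(x)$ and $t'-r(x')$ have the same sign for every definable function $r$.
\item A definable map is continuous on some set of any given type. It is $C^1$ on an open set of $\tp(s)$ if $s$ is \emph{generic}, that is, if $s$ lies in no definable set with empty interior.
\end{itemize}
We also need the quasi-convex decomposition theorem \cite{KP,Paw}. It says that an open definable set in $\R^k$ is, up to a nowhere dense definable set, a finite union of definable sets in which any two points $x,y$ are joined by a path of length at most $M|x-y|$. Here $M$ depends only on $k$.

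Let $V$ be a real Euclidean space and $s$ a point of its extension to $\RR$.
\begin{itemize}
\item A definable map on $V$ is \emph{flat} at $s$ if, for every real $\eps>0$, it is $\eps$-Lipschitz on some set of $\tp(s)$.
\item A number or vector $t$ is \emph{small} at $s$ if $\sigma\equiv s$ whenever $\sigma-s=O(t)$.
\item A number $t>0$ is \emph{free} at $s$ if no definable function $r$ has $r(s)\asymp t$.
\end{itemize}
These notions depend only on $\tp(s)$ or $\tp(s,t)$. By the quasi-convex decomposition, $\theta$ is flat at a generic $s$ if $D\theta(s)=o(1)$. By McShane's extension formula, a flat map agrees on a set of $\tp(s)$ with a definable $\eps$-Lipschitz map on all of $V$. The small numbers form a convex additive group, which does not change when $s$ moves by a small vector. If this group is nonzero, then $s$ is generic.

\begin{lemma}\label{scale}
\emph{(a)} If $r$ is a definable map and $r(s)$ is small at $s$, then $r$ is flat at $s$.

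\emph{(b)} If $t$ is small and free at $s$, then $(\sigma,\tau)\equiv(s,t)$ whenever $\sigma-s=O(t)$ and $0<\tau\asymp t$.
\end{lemma}

\begin{proof}
(a) We may take $r$ scalar. If $r(s)=0$, then $r$ vanishes on a set of $\tp(s)$. Otherwise $s$ is generic, and we may assume $r(s)>0$. Suppose that $\partial_er(s)<-\eps$ for a real unit vector $e$ and a real $\eps>0$. Then $r>0$ and $\partial_er<-\eps$ on an open set of $\tp(s)$. This set contains the segment from $s$ to $s+r(s)e/\eps$, contradicting the mean value theorem. Hence $\nabla r(s)=o(1)$.

(b) We have $\sigma\equiv s$. Let $r$ be definable. If $r(s)$ or $r(\sigma)$ is $O(t)$, then $r$ is flat by (a), so $r(\sigma)-r(s)=o(t)$. As $t$ is free, both values are then $o(t)$. Otherwise both have the same sign and are infinitely larger than $t$ in modulus. In either case, $t-r(s)$ and $\tau-r(\sigma)$ have the same sign.
\end{proof}

The next lemma uses the Brouwer argument of Hartman and Stampacchia \cite{HS}. By transfer, it holds over $\RR$ for maps belonging to definable families.

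\begin{lemma}\label{brouwer}
Let $D\subset V$ be the closed ball with center $s$ and radius $mt>0$, and let $g_1,\dots,g_m:D\to V$ be continuous. There are $\sigma_1,\dots,\sigma_m\in D$ and $c\in V$ such that, with $\sigma_{m+1}=\sigma_1$,
\[
\sum_i\ip{g_i(\sigma_i)-c}{\sigma_{i+1}-\sigma_i}=t\sum_i|g_i(\sigma_i)-c|.
\]
\end{lemma}

\begin{proof}
Let $E=\{e\in V^m:|e_i|\le1,\ \sum e_i=0\}$, and let $P$ be the nearest point projection onto $E$. Put $\sigma_i=s+t(e_1+\dots+e_{i-1})$ and $g(e)=(g_i(\sigma_i))_i$. The map $e\mapsto P(e+g(e))$ has a fixed point $e\in E$, which maximizes $\ip{g(e)}{\cdot}$ on $E$. By duality of the quotient norm, this maximum equals $\min_c\sum|g_i(\sigma_i)-c|$. Take a minimizing $c$.
\end{proof}

\subsection{Charts for a recurrent orbit}

Let $X,G$ be as in Proposition~\ref{fixed}. Among the types containing $X$, choose a minimal nonempty closed $G$-invariant set. Let $x_0$ realize one of its types, and put $x_j=G^jx_0$. By minimality,
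\begin{equation}\label{rec}
\text{a definable set containing one $x_j$ contains infinitely many.}
\end{equation}
Consequently, a definable condition holding for all large $j$ holds for all $j$. Our goal is to show that the $x_j$ all have the same type.

Let $V\subset\R^n$ be a subspace, with orthogonal projections $\pi$ and $\pi^\perp$. We call $V$ a \emph{chart} if all $\pi x_j$ have the same type and there is a \emph{center}. A center is a definable map $\theta:V\to V^\perp$, flat at this type, such that, with
\[
\nu(x)=\pi^\perp x-\theta(\pi x),
\]
the vector $\nu(x_j)$ is small at $\pi x_j$ for every $j$. The zero subspace is a chart.

Fix a chart and a center, and put $s=\pi x_0$. Flat, small and free will refer to $s$. Choose $y_j\equiv x_j$ with $\pi y_j=s$, and put $\nu_j=\nu(y_j)$ and $t_j=|\nu_j|$. Choosing the $y_j$ successively, we arrange that $t_i=t_j$ whenever $(s,t_i)\equiv(s,t_j)$. It follows that
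\begin{equation}\label{sep}
\text{if $t_i<t_j$ and $t_j$ is free, then $t_i\le r(s)=o(t_j)$ for some definable $r\ge0$.}
\end{equation}

The following lemma passes cyclic monotonicity to the leading terms of the $\nu_j$.

\begin{lemma}\label{chain}
Let $I$ be a finite set of indices and $I^+=I\cup(I+1)$. Let $t>0$ be small, and assume one of the following:
\begin{enumerate}
\item[(A)] $t=r(s)$ for a definable $r>0$, and $t_j=O(t)$ for $j\in I^+$;
\item[(B)] $t$ is free and $t=\max_{j\in I^+}t_j$.
\end{enumerate}
Put $\omega_j=\st(\nu_j/t)$. Then there is no cyclic sequence $j_1,\dots,j_m$ in $I$ such that $p_i=\omega_{j_i}$ and $q_i=\omega_{j_i+1}$ satisfy, for every $i$ modulo $m$,
\[
|q_i-p_{i+1}|<|q_i-p_i|,\qquad\text{and in case \emph{(B)} also}\quad |q_i|=|p_{i+1}|.
\]
\end{lemma}

\begin{proof}
In case (B), use \eqref{sep} to choose a definable $r\ge0$ with $r(s)=o(t)$ such that each $t_j$, $j\in I^+$, equals $t$ or is at most $r(s)$. Then $|\omega_j|\in\{0,1\}$. In both cases $r$ is flat, by Lemma~\ref{scale}.

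Suppose the sequence exists, and put $\gamma_i=\ip{q_i}{p_{i+1}-p_i}$. From
\[
2\gamma_i=|q_i-p_i|^2-|q_i-p_{i+1}|^2+|p_{i+1}|^2-|p_i|^2
\]
we get $\sum\gamma_i>0$. In case (B) we also get $\gamma_i>0$ whenever $q_i\ne0$, and we may assume $q_1\ne0$.

Fix a small real $\eps>0$. The real constants $C$ below do not depend on $\eps$. Choose $A\in\tp(s)$ on which $r$ is $\eps$-Lipschitz and $\theta$ agrees with a globally $\eps$-Lipschitz definable map $\tilde\theta$. Let $U_i$ be the definable set of those $x\in X$ for which $b=Gx$ satisfies $\pi b\in A$ and
\[
\begin{array}{ll}
|\nu(b)-r(\pi b)q_i|\le\eps r(\pi b)&\text{in case (A)},\\[2pt]
\big|\nu(b)-|\nu(b)|q_i\big|\le\eps|\nu(b)|\ \text{ and }\ r(\pi b)<\eps|\nu(b)|&\text{in case (B) if }q_i\ne0,\\[2pt]
|\nu(b)|\le r(\pi b)&\text{in case (B) if }q_i=0.
\end{array}
\]
Since $Gy_{j_i}\equiv y_{j_i+1}$, we have $y_{j_i}\in U_i$. Definable choice therefore gives maps $a_i(\sigma,\tau)\in U_i$, defined on a set of $\tp(s,t)$, with $G\circ a_i$ continuous and
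\[
\pi a_i(\sigma,\tau)=\sigma,\qquad |\nu(a_i(\sigma,\tau))-\tau p_i|\le\eps\tau.
\]

Let $D=\{\sigma:|\sigma-s|\le mt\}$. Put $\tau(\sigma)=r(\sigma)$ in case (A) and $\tau(\sigma)=t$ in case (B). On $D$, the function $\tau$ is continuous and equals $t+o(t)$. Moreover $(\sigma,\tau(\sigma))\equiv(s,t)$, by Lemma~\ref{scale}(b) in case (B). Hence $a_i(\sigma):=a_i(\sigma,\tau(\sigma))$ is defined on $D$, and flatness of $\theta$ gives
\begin{equation}\label{sheet}
|\pi^\perp a_i(\sigma)-\theta(s)-tp_i|\le C\eps t\qquad(\sigma\in D).
\end{equation}

Apply Lemma~\ref{brouwer} to $g_i=\pi\circ G\circ a_i$. Put $b_i=Ga_i(\sigma_i)$ and $\Xi=\sum|\pi b_i-c|$. Subtracting a constant vector from the $b_i$ does not change a cyclic sum, so
\[
\sum_i\ip{b_i-c-\tilde\theta(c)}{a_{i+1}(\sigma_{i+1})-a_i(\sigma_i)}\le0.
\]
The components in $V$ contribute $t\Xi$. For the other components, use \eqref{sheet} and $|\pi^\perp b_i-\tilde\theta(c)-\nu(b_i)|\le\eps\Xi$. After division by $t$ we obtain
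\begin{equation}\label{cyc}
(1-C\eps)\Xi+\sum_i\ip{\nu(b_i)}{p_{i+1}-p_i}\le C\eps\sum_i|\nu(b_i)|.
\end{equation}

Put $\varrho=r(\pi b_1)$, so that $|r(\pi b_i)-\varrho|\le\eps\Xi$. In case (A) we have $\varrho>0$ and $|\nu(b_i)-\varrho q_i|\le C\eps(\varrho+\Xi)$. Then \eqref{cyc} gives
\[
(1-C\eps)\Xi+\Big(\sum\gamma_i-C\eps\Big)\varrho\le0.
\]
In case (B), a term of the left sum in \eqref{cyc} with $q_i\ne0$ is at least $(\gamma_i-C\eps)|\nu(b_i)|$. If $q_i=0$, then $|\nu(b_i)|\le\varrho+\eps\Xi\le\eps|\nu(b_1)|+\eps\Xi$. So for small $\eps$, \eqref{cyc} gives
\[
(1-C\eps)\Xi+(\gamma_1-C\eps)|\nu(b_1)|\le0,\qquad\text{where }|\nu(b_1)|>0.
\]
Both conclusions are impossible for small $\eps$.
\end{proof}

\begin{lemma}\label{lead}
One of the following holds, with $\omega\in V^\perp$ a real unit vector independent of $j$:
\begin{enumerate}
\item[(i)] $\nu(x_j)=0$ for all $j$;
\item[(ii)] $\nu(x_j)=r(\pi x_j)(\omega+o(1))$ for all $j$, with $r>0$ definable;
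\item[(iii)] $\nu_j=t(\omega+o(1))$ for all $j$, with $t$ free.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1. If $t_i\le r(s)$ with $r$ definable, then $t_j=O(r(s))$ for all $j\ge i$.}

Suppose this fails for some $j>i$. By \eqref{rec}, $t_{i'}\le r(s)$ for some $i'>j$. Let $t^*=\max_{i\le l\le i'}t_l$, so that $r(s)=o(t^*)$. Take $I=\{i,\dots,i'-1\}$. If $t^*$ is free, case (B) of Lemma~\ref{chain} applies. Otherwise case (A) applies, with some $t\asymp t^*$. We have $\omega_i=\omega_{i'}=0$, while some $\omega_l\ne0$. List the indices $l\in I$ with $\omega_{l+1}\ne\omega_l$ in increasing order. They form a cyclic sequence with $q_a=p_{a+1}\ne p_a$ for every $a$, contrary to Lemma~\ref{chain}.

\emph{Step 2. Let $t>0$ be small. Suppose that $t=r(s)$ with $r>0$ definable and $t_j=O(t)$ for all $j\ge i$, or that $t$ is free and $t_j=t$ for all $j\ge i$. Then $\omega_j=\st(\nu_j/t)$ is constant for $j\ge i$.}

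Suppose that $\omega_{l+1}\ne\omega_l$ with $l\ge i$, and let $\delta=|\omega_{l+1}-\omega_l|/4$. Apply \eqref{rec} to a condition on the values at $x$ and $Gx$ of the definable map $\nu/(r\circ\pi)$, or $\nu/|\nu|$ in the free case. We get $l'>l$ with
\[
|\omega_{l'}-\omega_l|\le\delta,\qquad|\omega_{l'+1}-\omega_{l+1}|\le\delta.
\]
List the indices $j\in\{l+1,\dots,l'\}$ with $\omega_{j+1}\ne\omega_j$ as $j_1<\dots<j_m=l'$. Then $q_a=p_{a+1}\ne p_a$ for $a<m$. Also $p_1=\omega_{l+1}$, so $|q_m-p_1|\le\delta<2\delta\le|q_m-p_m|$. In the free case, all these vectors have length one. This again contradicts Lemma~\ref{chain}.

\emph{Conclusion.} If some $t_i$ vanishes, Step 1 with $r=0$ and \eqref{rec} give (i). If some $t_i>0$ is not free, then $t_i\asymp r(s)$ for a definable $r>0$. Steps 1 and 2 give (ii) for $j\ge i$ after rescaling $r$, and \eqref{rec} gives it for all $j$.

Finally, suppose that all $t_j$ are free. If $t_i<t_j$, take $r$ from \eqref{sep}. Step 1 and freeness give $t_l<r(s)$ for $l\ge i$, and hence for all $l$. This is false for $l=j$. So the $t_j$ are equal, and Step 2 gives (iii).
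\end{proof}

\subsection{Proof of Proposition~\ref{fixed}}

Take a chart $V$ of maximal dimension $k$. If Lemma~\ref{lead}(i) holds for some center, then $x_0\equiv x_1=Gx_0$, and the proposition follows by transfer. We show that each remaining case yields a larger chart.

\smallskip\noindent\emph{Case 1: (iii) holds for some center $\theta$.}
Put $V'=V\oplus\R\omega$, and write its points as $\sigma+(\ip{\theta(\sigma)}{\omega}+\tau)\omega$. Since $\theta$ is flat, a point of $V'$ within $o(t)$ of the projection of some $y_j$ has coordinates $(\sigma,\tau)=(s+o(t),t+o(t))$. By Lemma~\ref{scale}(b), all these points have the same type. Hence every number that is $o(t)$ is small at the projections of the $y_j$. The component of $\theta(\sigma)$ orthogonal to $\omega$ is flat, and it differs by $o(t)$ from the component of $y_j$ orthogonal to $V'$. It is therefore a center for $V'$.

\smallskip\noindent\emph{Case 2: (ii) holds for every center $\theta$, with a function $r_\theta$.}
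Fix $y_j\equiv x_j$ with $\pi y_j=s$, and put
\[
J=\{u\in\RR:\ u=o(r_\theta(s))\text{ for every center }\theta\}.
\]
This is a convex group of small numbers. By (ii), all $y_j$ lie in $\mathcal N=y_0+J^n$. Define the dimension of a point as the least dimension of a definable set containing it. Choose $z\in\mathcal N$ of least dimension $l$. Each $r_\theta(s)$ is small and positive, so $s$ is generic. Since $\pi z\equiv s$, we have $l\ge k$.

Suppose that $l=k$. Then $z$ lies on the graph of a definable map $\theta_1:V\to V^\perp$. For a center $\theta$, the vector
\[
\theta_1(\pi z)-\theta(\pi z)=\pi^\perp(z-y_0)+\nu(y_0)+\theta(s)-\theta(\pi z)
\]
is small. By Lemma~\ref{scale}(a), $\theta_1$ is flat. Consequently
\[
\pi^\perp y_j-\theta_1(s)=\pi^\perp(y_j-z)+\theta_1(\pi z)-\theta_1(s)\in J^n.
\]
So $\theta_1$ is a center with $r_{\theta_1}(s)\in J$, which is absurd. Thus $l>k$.

Take a definable $l$-dimensional $C^1$ manifold containing $z$. Let $V'$ be the standard part of its tangent space at $z$, with orthogonal projection $\pi'$, and put $s'=\pi'z$. The part of the manifold on which $\pi'$ is a local diffeomorphism contains $z$. It has finite fibers, so it is a finite union of definable graphs. Hence $z$ lies on the graph of a definable map $\theta':V'\to V'^\perp$. The point $s'$ is generic, since $z$ has dimension $l$, and $D\theta'(s')=o(1)$. So $\theta'$ is flat at $s'$. Changing it off a set of $\tp(s')$, we make it globally Lipschitz. Its graph over $\pi'\mathcal N$ then lies in $\mathcal N$.

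All points of $\pi'\mathcal N$ have the same type. Otherwise a segment in $\pi'\mathcal N$ would meet the boundary of a definable subset of $V'$, and the graph would contain a point of $\mathcal N$ of dimension less than $l$. It follows that the $\pi'y_j$ have the same type and that the elements of $J$ are small at them. Since $y_j-\pi'y_j-\theta'(\pi'y_j)\in J^n$, the map $\theta'$ is a center for $V'$. \qed

\subsection{Proof of Theorem~\ref{tame}}

Let $\Phi,\Psi$ be finite definable convex functions such that $\Phi-\Psi$ and $\Phi^*-\Psi^*$ have the same sign everywhere, the conjugates being finite. We claim that $\Phi=\Psi$.

Let $U_+=\{\Phi>\Psi\}$ and $U_-=\{\Phi<\Psi\}$. Let $Gx$ be the element of least norm in the subdifferential of $\max(\Phi,\Psi)$ at $x$. This map is definable and cyclically monotone. If $x\in U_+$, then $y=Gx\in\partial\Phi(x)$, and
\[
\Phi^*(y)=\ip xy-\Phi(x)<\ip xy-\Psi(x)\le\Psi^*(y).
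\]
Hence $G(U_+)\subset U_-$, and in the same way $G(U_-)\subset U_+$. Proposition~\ref{fixed}, with $X=U_+\cup U_-$ and $U=U_+$, shows that $X$ is empty.

Now take $\Phi=\frac12h_K^2$ and $\Psi=\frac12h_{T^\circ}^2$, whose conjugates are $\frac12h_{K^\circ}^2$ and $\frac12h_T^2$. Equation \eqref{main} reads $h_K-h_{T^\circ}=h_{K^\circ}-h_T$, so the claim gives $K=T^\circ$. \qed

\smallskip
The equation for $L_p$-addition gives the same equality of signs. For the Legendre equation, take $\Phi=\varphi$ and $\Psi=\psi^*$.

\begin{proof}[Proof of Corollary~\ref{quad}]
If $Z_1,Z_2$ are solutions, then $(Z_1,Z_2^\circ)$ solves \eqref{main}, so $Z_1=Z_2$. For $s=\mu e_1$ we have $h_{E_s}(x)=\mu x_1/2+(\ell^2x_1^2+\ell|x'|^2)^{1/2}$. The inequality $h_{E_s}(x)\le1$ becomes $(x_1+\mu/2)^2+\ell|x'|^2\le\ell^2$. Thus $E_s^\circ=E_s-s$, and $E_s$ is semialgebraic.
\end{proof}

\section{Smooth bodies}

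From now on $K$ is of class $C^3_+$, $G=G_K$, and $f=h_K-h_{K^\circ}$. With $L=T^\circ$, equation \eqref{main} reads
\begin{equation}\label{F}
h_L-h_{L^\circ}=f,\qquad\text{or}\qquad\Delta:=h_K-h_L=h_{K^\circ}-h_{L^\circ}.
\end{equation}
We assume no regularity of $L$.

For any body $M$ of class $C^2_+$, the gradients of $\frac12h_M^2$ and $\frac12h_{M^\circ}^2$ are inverse maps. So $G_M$ is a diffeomorphism of the sphere with inverse $G_{M^\circ}$, and
\begin{equation}\label{hess}
D^2(\tfrac12h_{M^\circ}^2)(G_Mu)=\big(D^2(\tfrac12h_M^2)(u)\big)^{-1}.
\end{equation}
In particular, $K^\circ$ is of class $C^3_+$, and polarity is continuous on $C^2_+$ in the $C^2$ topology. If $G_Mu=u$, then \eqref{hess} shows that $D^2h_M(u)$ and $D^2h_{M^\circ}(u)$ are inverse to each other on $u^\perp$.

At a fixed point $\beta$ of $G$, write $\rho=h_K(\beta)$ and $R=D^2h_K(\beta)|_{\beta^\perp}$. The eigenvalues of $R$ are the principal radii of $K$ at the critical point $\rho\beta$, and $DG(\beta)=R/\rho$. Passing from $(K,L)$ to $(K^\circ,L^\circ)$ preserves \eqref{F}, and replaces $f,G,\rho,R$ by $-f,G^{-1},\rho^{-1},R^{-1}$. We refer to this symmetry as \emph{duality}.

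\subsection{Where the two bodies must agree}

Let $L\in\Kn$ satisfy \eqref{F}. If a unit vector $v$ points to a support point of $K$ or $L$ with unit normal $u$, then
\begin{equation}\label{ascent}
f(v)\ge f(u),\qquad\text{strictly if }v\ne u.
\end{equation}
This is \cite[Lemma~6]{Seg}; it follows from $h(v)\ge\rho(v)\ge h(u)\ge\rho(u)$ for the body in question.

\begin{lemma}\label{crit}
The critical points of $f$ on the sphere are the fixed points of $G$. At such a point $\beta$, the only support points of $L$ and $L^\circ$ with normal $\beta$ are $\rho\beta$ and $\beta/\rho$. Moreover, the interior of $\{\Delta=0\}$ is invariant under $G$ and $G^{-1}$.
\end{lemma}

\begin{proof}
If $G\beta=\beta$, then $\nabla f(\beta)=(\rho-1/\rho)\beta$, so $\beta$ is critical. Conversely, let $\beta$ be critical. By \eqref{F}, the faces of $L$ and $L^\circ$ with normal $\beta$ differ by the translation $\nabla f(\beta)=f(\beta)\beta$. Let $x,y$ be corresponding points of these faces, with common component $w\in\beta^\perp$. Then
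\[
1\ge\ip xy=h_L(\beta)h_{L^\circ}(\beta)+|w|^2\ge1+|w|^2.
\]
So $w=0$ and $h_L(\beta)-1/h_L(\beta)=f(\beta)$. This also applies to $L=K$, which proves the first two assertions.

If $h_L=h_K$ on an open set $\Omega$ of the sphere, the two bodies have the same support points with normals in $\Omega$. Hence $\rho_L=\rho_K$, and so $\Delta=0$, on $G\Omega$. Duality gives the statement for $G^{-1}$.
\end{proof}

Put $m=\min(h_K,h_L)$ and $d=|\Delta|/m$. Suppose that $d(u)>0$, and select whichever of $K,L$ has the larger support function at $u$. Call $v$ a \emph{successor} of $u$ if it is the direction of a support point of that body with normal $u$. Then
\begin{equation}\label{step}
d(v)\ge\frac{m(v)-f(v)}{m(v)}\,d(u)>0.
\end{equation}
Indeed, if the body is $K$ and the support point is $x$, then $h_{K^\circ}(x)=1$ and $h_{L^\circ}(x)\ge\ip xu/h_L(u)=1+d(u)$. Hence $|\Delta(v)|\ge d(u)h_{K^\circ}(v)=d(u)(m-f)(v)$. The other case is symmetric.

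\begin{lemma}\label{neg}
Let $N$ be a compact subset of the sphere that contains the successors of its points. If $f<0$ on $N\cap\{\Delta\ne0\}$, then $\Delta=0$ on $N$.
\end{lemma}

\begin{proof}
Otherwise, by \eqref{step}, a successor of a maximum point of $d$ on $N$ has a larger value of $d$.
\end{proof}

\begin{lemma}\label{hard}
If $G\beta=\beta$, $\rho>1$, and all eigenvalues of $R$ are less than $1$, then $\Delta=0$ near $\beta$.
\end{lemma}

\begin{proof}
Let $r<1$ be the largest eigenvalue of $R$. For $\xi\in\beta^\perp$, put $Q(\xi)=\frac12\ip{R\xi}{\xi}$ and $Q^\circ(\xi)=\frac12\ip{R^{-1}\xi}{\xi}$, so that $Q\le r^2Q^\circ$. Write
\[
h_L(\beta+\xi)=\rho+\varphi(\xi),\qquad h_{L^\circ}(\beta+\xi)=\rho^{-1}+\varphi^\circ(\xi).
\]
By Lemma~\ref{crit}, the convex functions $\varphi,\varphi^\circ$ are nonnegative and vanish at $0$. Expanding $f$ in \eqref{F} gives
\begin{equation}\label{taylor}
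\varphi^\circ-Q^\circ=\varphi-Q+o(|\xi|^2)\qquad(\xi\to0).
\end{equation}

We first show that $\varphi=Q+o(|\xi|^2)$. Let $a,b$ be the lower and upper limits of $\varphi/Q$ at $0$, and $a^\circ,b^\circ$ those of $\varphi^\circ/Q^\circ$. By \eqref{taylor},
\begin{equation}\label{ab}
a^\circ\ge1-r^2(1-a)_+,\qquad b^\circ\le1+r^2(b-1)_+.
\end{equation}
Polarity gives
\begin{equation}\label{young}
\varphi(\xi)\big(\rho^{-1}+\varphi^\circ(\eta)\big)\ge\ip\xi\eta-\rho\varphi^\circ(\eta),
\end{equation}
with equality when $\beta+\eta$ points to a support point of $L$ with normal $\beta+\xi$. For such pairs, $\eta\to0$ as $\xi\to0$, by Lemma~\ref{crit}. So for $0<c<a^\circ$ and $\xi$ near $0$,
\[
\varphi(\xi)/\rho\le\ip\xi\eta-\rho cQ^\circ(\eta)\le Q(\xi)/(\rho c).
\]
Thus $b\le1/a^\circ$. For $c>b^\circ$, taking $\eta=R\xi/(\rho c)$ in \eqref{young} gives $a\ge1/c$. Thus $a\ge1/b^\circ$.

Since $a\ge0$, these inequalities and \eqref{ab} show in turn that $a^\circ>0$, $b<\infty$, $b^\circ<\infty$ and $a>0$. Suppose that $\lambda=\max(b,1/a)>1$. Then \eqref{ab} gives $a^\circ>1/\lambda$ and $b^\circ<\lambda$. Hence $b<\lambda$ and $1/a<\lambda$, a contradiction. So $a=b=1$.

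By convexity, the subgradients of $\varphi$ at $\xi$ are $R\xi+o(|\xi|)$. Therefore, whichever body is used, a successor of the direction of $\beta+\xi$ is the direction of $\beta+\eta$ with
\[
|\eta|\le(r/\rho+o(1))|\xi|.
\]
The factor in \eqref{step} tends to $\rho^{-2}$ at $\beta$. So near $\beta$, each passage to a successor moves closer to $\beta$ and multiplies $d(\beta+\xi)/|\xi|^2$ by at least a fixed number greater than $1$. But this quotient is bounded, since $d(\beta+\xi)=o(|\xi|^2)$. Hence $d=0$ near $\beta$.
\end{proof}

\subsection{Construction of a second solution}

\begin{proposition}\label{soft}
Let $J$ be a closed cap of positive radius in the sphere such that the sets $J_j=G^jJ$, $j\in\mathbb Z$, are disjoint. Suppose that they converge to fixed points $\beta$ as $j\to\infty$ and $\alpha$ as $j\to-\infty$. Assume that
\[
\rho>1,\ R\ge I\ \text{ at }\beta,\qquad\rho<1,\ R\le I\ \text{ at }\alpha.
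\]
At an end where $R$ has the eigenvalue $1$, assume also that the convergence is exponential. Then $K$ is not rigid.
\end{proposition}

\begin{proof}
Take a nonzero $C^2$ function $\delta_0$ supported in $J$, small in $C^2$. For $j\ge0$, define recursively
\begin{equation}\label{recur}
h_{K_j}=h_K+\delta_j,\qquad\delta_{j+1}=h_{K_j^\circ}-h_{K^\circ}.
\end{equation}
This makes sense as long as $h_K+\delta_j$ is the support function of a body $K_j\in\Kn$ of class $C^2_+$. Inductively, $G_{K_j}=G$ off $J_j$. So $G_{K_j}$ maps $J_j$ onto $J_{j+1}$, and $\delta_{j+1}$ is supported in $J_{j+1}$. For any fixed $N$, the recursion can be continued up to $N$ if $\delta_0$ is small enough, and $\delta_N\to0$ in $C^2$ as $\delta_0\to0$.

To continue it indefinitely, we control the curvature near $\beta$. Let $r\ge1$ be the least eigenvalue of $R$, and let $\eta_j$ be the largest distance from $\beta$ to a point of $J_j\cup J_{j+1}$. For $u$ near $\beta$, let $R_j(u)$ be the restriction of the form $D^2h_{K_j}(u)$ to $\beta^\perp$. It determines $D^2h_{K_j}(u)$, which annihilates $u$. Let $\lambda_j\ge1$ be the least number with
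\[
\lambda_j^{-1}R\le R_j\le\lambda_jR\quad\text{on }J_j.
\]

Suppose that $j$ is large and $\lambda_j\le2$. Then $D^2h_{K_j}$ is bounded independently of $j$, and $\nabla h_{K_j}(\beta)=\rho\beta$. So $\nabla h_{K_j}(u)=\rho\beta+O(\eta_j)$ for $u\in J_j$. Put $v=G_{K_j}u$. By \eqref{hess}, $D^2h_{K_j^\circ}(v)|_{\beta^\perp}$ is a smooth function of $u$, $\nabla h_{K_j}(u)$ and $R_j(u)$. It equals $R_j(u)^{-1}$ when the first two arguments are $\beta$ and $\rho\beta$. Since $h_K+\delta_{j+1}=h_{K_j^\circ}+f$ and $f\in C^3$, we get
\[
R_{j+1}(v)=R_j(u)^{-1}+R-R^{-1}+O(\eta_j),
\]
with a constant independent of $j$ and $\delta_0$.

We have $R^{-1}\le r^{-2}R$. So the main term lies between $(1-r^{-2}(1-\lambda_j^{-1}))R$ and $(1+r^{-2}(\lambda_j-1))R$, and the product of these two coefficients is at least $1$. Thus $R_{j+1}$ is positive definite on $J_{j+1}$. Also $h_{K_j^\circ}+f>0$ there, because $f(\beta)>0$. Hence $K_{j+1}$ exists, and
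\[
\lambda_{j+1}-1\le r^{-2}(\lambda_j-1)+C\eta_j.
\]
Either $r>1$ and $\eta_j\to0$, or $\sum\eta_j<\infty$. In both cases, for all large $N$, the bound $\lambda_N\le3/2$ implies $\lambda_j\le2$ for every $j\ge N$. This bound holds if we first choose $N$ large and then $\delta_0$ small. So \eqref{recur} is defined for all $j\ge0$, and $\|\delta_j\|_\infty=O(\eta_j^2)\to0$.

By duality, the same recursion for $K^\circ$, started from $\delta_0$, produces $\delta_{-1},\delta_{-2},\dots$, supported in $J_{-1},J_{-2},\dots$ and tending uniformly to zero. Then \eqref{recur} holds for all $j\in\mathbb Z$. As the $J_j$ are disjoint, there are bodies $L_N$ of class $C^2_+$ with
\[
h_{L_N}=h_K+\sum_{|j|\le N}\delta_j,\qquad h_{L_N^\circ}=h_{K^\circ}+\sum_{|j|\le N}\delta_{j+1}.
\]
They converge to a body $L\in\Kn$ with $h_L-h_K=h_{L^\circ}-h_{K^\circ}=\sum_j\delta_j\not\equiv0$. So $L\ne K$ satisfies \eqref{F}.
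\end{proof}

The disjointness hypothesis holds for every sufficiently small cap around a point not fixed by $G$. Indeed, for such a cap $\max_Jf<\min_{GJ}f$, and \eqref{ascent} gives $J\cap G^jJ=\emptyset$ for $j\ge1$.

\subsection{Proof of Theorem~\ref{plane}}

Consider a component $I$ of the set of noncritical directions. The function $f$ is strictly monotone on this arc. Name its ends $\alpha,\beta$ so that $f(\alpha)<f(\beta)$. The homeomorphism $G$ preserves orientation and fixes both ends, so it preserves $I$. By \eqref{ascent}, its orbits in $I$ run from $\alpha$ to $\beta$, uniformly on compact subsets. Recall that $f=\rho-1/\rho$ at each end.

Suppose that the condition of the theorem holds for the boundary arc corresponding to $I$. If $\kappa(b)=1$, then $G'(\beta)=1/|b|<1$, so the convergence to $\beta$ is exponential. The same applies at $\alpha$, by duality. Proposition~\ref{soft}, for a small arc $J\subset I$, shows that $K$ is not rigid.

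Conversely, let $L\ne K$ satisfy \eqref{F}. By Lemma~\ref{crit}, $\Delta$ vanishes at the critical directions, so $\Delta\not\equiv0$ on some component $I$. Let $a,b$ be the critical points in the directions $\alpha,\beta$. They are also the only support points of $L$ with normals $\alpha,\beta$. Support points of a planar body move monotonically with the normal, so the closure of $I$ contains the successors of its points.

If $|b|\le1$, then $f<0$ on $I$, and Lemma~\ref{neg} gives $\Delta=0$ on $I$. If $|b|>1$ and $\kappa(b)>1$, then $\Delta=0$ near $\beta$ by Lemma~\ref{hard}, and hence on $I$ by Lemma~\ref{crit}. Therefore $|b|>1\ge\kappa(b)$. Duality gives $|a|<1\le\kappa(a)$. \qed

\section{Proof of Theorem~\ref{high}}

The Morse condition says that $R-\rho I$ is invertible at every critical point. So $G$ has finitely many fixed points, all hyperbolic. Its sinks correspond to the local maxima of $|x|$, and its sources to the local minima. By \eqref{ascent}, every orbit converges to a fixed point in each time direction. By the stable manifold theorem, almost every orbit runs from a source to a sink.

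For (i), take a small cap around a point of an orbit joining the given pair. Its iterates converge exponentially at both ends, and Proposition~\ref{soft} applies.

For (ii), let $L\ne K$ satisfy \eqref{F}. The open set $\{\Delta\ne0\}$ contains a point whose orbit runs from a source $\alpha$ to a sink $\beta$. By Lemma~\ref{crit}, $\Delta$ does not vanish identically near either of them.

By \eqref{ascent}, $\beta$ is the only maximum point of $f$ on some closed cap $\Omega$ around it. Put $N=\{u\in\Omega:f(u)\ge f(\beta)-t\}$ for a small $t>0$. Successors of points of $N$ lie in $\Omega$ by Lemma~\ref{crit}, and hence in $N$ by \eqref{ascent}. If $\rho\le1$ at $\beta$, then $f<0$ on $N\setminus\{\beta\}$, and Lemma~\ref{neg} gives $\Delta=0$ on $N$. Thus $\rho>1$. By Lemma~\ref{hard}, some principal radius at $\rho\beta$ is at least $1$. Duality gives the corresponding statements at $\alpha$. \qed

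\begin{thebibliography}{99}
\bibitem{AM1} S.~Artstein-Avidan and V.~Milman, A characterization of the concept of duality, \emph{Electron. Res. Announc. Math. Sci.} 14 (2007), 42--59.
\bibitem{AM2} S.~Artstein-Avidan and V.~Milman, The concept of duality in convex analysis, and the characterization of the Legendre transform, \emph{Ann. of Math.} 169 (2009), 661--674.
\bibitem{BS} K.~J.~B\"or\"oczky and R.~Schneider, A characterization of the duality mapping for convex bodies, \emph{Geom. Funct. Anal.} 18 (2008), 657--667.
\bibitem{vdD} L.~van den Dries, \emph{Tame Topology and O-minimal Structures}, Cambridge University Press, 1998.
\bibitem{DM} L.~van den Dries and C.~Miller, On the real exponential field with restricted analytic functions, \emph{Israel J. Math.} 85 (1994), 19--56.
\bibitem{Hal} I.~Halupczok, Non-Archimedean Whitney stratifications, \emph{Proc. London Math. Soc.} 109 (2014), 1304--1362.
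\bibitem{HS} P.~Hartman and G.~Stampacchia, On some non-linear elliptic differential-functional equations, \emph{Acta Math.} 115 (1966), 271--310.
\bibitem{KMP} K.~Kurdyka, T.~Mostowski and A.~Parusi\'nski, Proof of the gradient conjecture of R.~Thom, \emph{Ann. of Math.} 152 (2000), 763--792.
\bibitem{KP} K.~Kurdyka and A.~Parusi\'nski, Quasi-convex decomposition in o-minimal structures. Application to the gradient conjecture, \emph{Adv. Stud. Pure Math.} 43 (2006), 137--177.
\bibitem{Mar} D.~Marker, \emph{Model Theory: An Introduction}, Springer, 2002.
\bibitem{MR} V.~Milman and L.~Rotem, Non-standard constructions in convex geometry: geometric means of convex bodies, in \emph{Convexity and Concentration}, Springer, 2017.
\bibitem{Mol} I.~Molchanov, Continued fractions built from convex sets and convex functions, arXiv:1405.2779.
\bibitem{MoRe} I.~Molchanov and M.~Reitzner, Polar--Minkowski continued fractions, arXiv:2612.09650.
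\bibitem{Paw} W.~Paw\l ucki, Lipschitz cell decomposition in o-minimal structures.~I, \emph{Illinois J. Math.} 52 (2008).
\bibitem{Sch} R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory}, 2nd ed., Cambridge University Press, 2014.
\bibitem{Seg} A.~Segal, Self-dual sets up to a translation: a negative answer to Milman's question, arXiv:2609.12685.
\end{thebibliography}

\end{document}
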